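\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\overset{d}{=}}

\title{A short proof of the Berry--Esseen bound for the\\
largest spacing in Kakutani's process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kakutani's process, the longest piece of a partition of the unit interval is
repeatedly cut at a uniform point. Daly and Wade showed that the normalized length
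of the longest piece after $n$ cuts is within $O(n^{-1/2})$ of the Gaussian law in
Kolmogorov distance. We give a short proof of their theorem. The ratio of the
characteristic function of a threshold time to its Gaussian counterpart solves a
convolution equation, and an elementary comparison argument extends a Taylor
estimate for this ratio from a fixed bounded interval to the whole half-line. The
only result that we quote is Esseen's smoothing inequality.
\end{abstract}

\section{The largest spacing in Kakutani's process}

\subsection{Main result}

Let $U_1,U_2,\ldots$ be independent and uniform on $[0,1]$. Kakutani's process
begins with the single piece $[0,1]$. At step $n\in\N:=\{1,2,\ldots\}$, the longest
piece (which is a.s.\ unique) is cut in two, in proportions $U_n$ and $1-U_n$. Write
$M_n$ for the length of the longest piece after $n$ steps, with $M_0=1$, and $\Phi$
for the standard normal distribution function. Our purpose is to give a simple proof
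of the following result, Theorem~1.3 of~\cite{dw}.

\begin{theorem}[Daly \& Wade, 2025]
\label{thm:M}
Let $\sigma^2:=16\log 2-10$. For some constant $C<\infty$ and all $n\in\N$,
\[
\sup_{y\in\R}\left|\Pr\left(\sqrt{\frac{n^3}{\sigma^2}}
\left(M_n-\frac2n\right)\le y\right)-\Phi(y)\right|\le\frac{C}{\sqrt n}.
\]
\end{theorem}

The proof is outlined, and compared with the original, in
Section~\ref{sec:overview}. Throughout, $C$ denotes a finite absolute constant that
may change between occurrences.

\subsection{Background}

Kakutani's conjecture that the cut points become equidistributed was settled by
van~Zwet~\cite{vz} and Lootgieter~\cite{loot}; a martingale approach has recently
been proposed by Liu~\cite{liu}. Lootgieter~\cite{loot} and Pyke~\cite{pyke} showed
that $nM_n\to2$, a.s., and Pyke \& van~Zwet~\cite{pvz} proved the central limit
theorem for $M_n$, without a rate. The threshold times introduced next are the sizes
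of certain random fragmentation trees. In that setting their asymptotic normality
was obtained by Sibuya \& Itoh~\cite{si} and, for more general splitting laws, by
Janson \& Neininger~\cite{jn}.

\subsection{Threshold times and self-similarity}

For $t>0$, let $N_t:=\inf\{n\ge0:M_n\le t\}$. As $M_n$ is non-increasing,
\begin{equation}
\label{eq:inversion}
\{M_n\le t\}=\{N_t\le n\}.
\end{equation}
Following~\cite{dw}, we use~\eqref{eq:inversion} to derive Theorem~\ref{thm:M} from
its counterpart for $N_t$, which is Theorem~1.10 there.

\begin{theorem}[Daly \& Wade, 2025]
\label{thm:N}
For some constant $C<\infty$ and all $t>0$,
\[
\sup_{y\in\R}\left|\Pr\left(\sqrt{\frac{2t}{\sigma^2}}
\left(N_t-\frac2t\right)\le y\right)-\Phi(y)\right|\le C\sqrt t .
\]
\end{theorem}

We recall the recursion for $N_t$ from~\cite{vz,loot}. Generate in advance an
infinite binary tree of intervals, with root $[0,1]$, by cutting every interval in
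independent uniform proportions. Revealing at each step the cut of the longest
current piece produces Kakutani's process, and $N_t$ is then the number of intervals
in the tree that are longer than~$t$. If $t<1$, counting the root and its two
subtrees separately gives $N_t\eqd 1+N'_{t/U}+N''_{t/(1-U)}$. Here $U$ is uniform on
$[0,1]$, and primes denote copies of a process that are independent of each other
and of~$U$.

It is convenient to work with the variables
\[
Z_x:=N_{1/x}+1-2x,\text{ for }x>0,
\]
for which the recursion has no additive term:
\begin{equation}
\label{eq:recursion}
Z_x=1-2x\ \text{ for }0<x\le1,\qquad
Z_x\eqd Z'_{Ux}+Z''_{(1-U)x}\ \text{ for }x>1.
\end{equation}

\subsection{Overview of the proof and related methods}
\label{sec:overview}

\paragraph{Overview of the proof.}
Put $s:=\sigma^2/2=8\log2-5\approx0.545$. There are three steps.
\begin{itemize}
\item In Section~\ref{sec:moments} we check the known fact that $Z_x$ has mean $0$
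and variance exactly $sx$ when $x\ge2$. Hence, for small $\theta$, the ratio
$h(x):=\re^{sx\theta^2/2}\Exp\re^{i\theta Z_x}$ is $1+O(|\theta|^3)$ on the fixed
interval $2\le x\le20$.
\item By~\eqref{eq:recursion}, $h(x)$ is the average of $h(u)h(x-u)$ over
$u\in(0,x)$. Section~\ref{sec:equation} contains the new ingredient, a deterministic
lemma about this equation, which turns the preceding estimate into
$|h(x)-1|\le\re^{C|\theta|^3x}-1$ for \emph{all} $x\ge2$.
\item This is the estimate used in the classical proof of the Berry--Esseen theorem
for i.i.d.\ sums. In Section~\ref{sec:proofs} we insert it into the smoothing
inequality to get Theorem~\ref{thm:N}, and invert to get Theorem~\ref{thm:M}.
\end{itemize}

\paragraph{Comparison with the original proof.}
Daly \& Wade apply the Berry--Esseen theorem conditionally on the partition at an
intermediate time. The conditional mean and variance are random, and to average over
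them they use an Hermite--Edgeworth expansion, a study of the small spacings, and
estimates for mixed moments of order up to a multiple of $\log n$. None of these
steps is needed here. (They also prove a separate limit theorem for the smallest
spacing, which we do not consider.)

\paragraph{Related methods.}
The principle that a recurrence, together with a nearly linear mean and variance,
should force asymptotic normality was put forward by Pittel~\cite{pittel}. The
closest precedent for our method is the work of Hwang~\cite{hwang} on $m$-ary search
trees, to which we owe the plan of dividing by the Gaussian transform, estimating
the ratio through its recurrence, and then smoothing. Hwang estimates Taylor
coefficients of all orders, by a refined method of moments. We instead bound the
ratio directly, for one real $\theta$ at a time, and need no moment beyond the third.

\section{Means and variances}
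\label{sec:moments}

The facts in this section are known (see~\cite{loot,vz,pvz}); we include a proof to
keep the paper self-contained.

\begin{lemma}
\label{lem:moments}
For every $a>0$ we have $\sup_{0<x\le a}\Exp|Z_x|^3<\infty$. Moreover,
\[
\Exp Z_x=0\ \text{ and }\ \Exp(Z_x^2)=sx,\text{ for all }x\ge2.
\]
\end{lemma}

\begin{proof}
The sum of the squared lengths of the pieces starts at $1$, and step $n$ reduces it
by $2U_n(1-U_n)M_{n-1}^2$. This is at least $4/(9a^2)$ if $n\le N_{1/a}$ and
$U_n\in[\frac13,\frac23]$. So, for an integer $k>9a^2/4$, the time $N_{1/a}$ is at
most the index of the $k$th $U_n$ to fall in $[\frac13,\frac23]$. That index is
negative binomial, and the first claim follows since $|Z_x|\le N_{1/a}+1+2a$ for
$x\le a$.

Let $m(x):=\Exp Z_x$, $q(x):=\Exp(Z_x^2)$ and $r(x):=\int_0^x m(u)m(x-u)\ud u$.
By~\eqref{eq:recursion},
\begin{equation}
\label{eq:mq}
xm(x)=2\int_0^x m(u)\ud u,\qquad xq(x)=2\int_0^x q(u)\ud u+2r(x),
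\qquad\text{for }x>1.
\end{equation}
The first equation says that $x^{-2}\int_0^x m(u)\ud u$ has derivative zero on
$(1,\infty)$. Its value at $1$ is $\int_0^1(1-2u)\ud u=0$, so $m(x)=0$ for $x>1$.
Consequently $r(x)=0$ for $x\ge2$, while
\[
r(x)=\int_{x-1}^1(1-2u)(1-2x+2u)\ud u=-\tfrac23x^3+2x^2-x-\tfrac23,
\text{ for }1<x<2.
\]
By the second equation in~\eqref{eq:mq}, $Q(x):=x^{-2}\int_0^x q(u)\ud u$ has
derivative $2r(x)/x^3$ on $(1,\infty)$. Since
$Q(1)=\int_0^1(1-2u)^2\ud u=\frac13$, we get, for $x\ge2$,
\[
\frac{q(x)}{x}=2Q(x)=\frac23+4\int_1^2\frac{r(u)}{u^3}\ud u
=\frac23+4\left(2\log2-\frac{17}{12}\right)=s.\qedhere
\]
\end{proof}

\section{A convolution equation}
\label{sec:equation}

In this section we bound the speed at which a solution of
\begin{equation}
\label{eq:convolution}
h(x)=\frac1x\int_0^x h(u)h(x-u)\ud u,\text{ for }x>1,
\end{equation}
can move away from the constant solution~$1$. The numerical constants are chosen
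only for convenience.

\begin{lemma}
\label{lem:comparison}
Let $h:(0,\infty)\to\mathbb{C}$ be measurable, be bounded on bounded sets, and
satisfy~\eqref{eq:convolution}. Suppose that $|h|\le\frac{17}{16}$ on $(0,2]$ and
that $|h-1|\le\lambda$ on $[2,20]$, where $\lambda>0$. Then
\[
|h(x)-1|<\re^{\lambda(x-1)}-1,\text{ for all }x\ge2.
\]
\end{lemma}

\begin{proof}
Write $g:=h-1$, $b(x):=\re^{\lambda(x-1)}-1$ and $J:=2\int_0^2g(u)\ud u$. For
$x\ge4$, split the integral in~\eqref{eq:convolution} at $2$ and $x-2$. The two outer
parts are equal, so
\begin{equation}
\label{eq:split}
xg(x)=J+2\int_0^2h(u)g(x-u)\ud u+\int_2^{x-2}\bigl(h(u)h(x-u)-1\bigr)\ud u .
\end{equation}
Taking $x=4$ shows that $|J|\le4\lambda+\frac{17}{4}\lambda<9\lambda$.

A convolution of bounded functions on a bounded interval is continuous, so $g$ is
continuous on $[2,\infty)$, by~\eqref{eq:convolution}. If the lemma fails, there is
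therefore a least $x\ge2$ with $|g(x)|\ge b(x)$. Since $|g|\le\lambda<b$ on $[2,20]$,
we have $x>20$. We bound the three terms on the right of~\eqref{eq:split} at
this~$x$.

The first satisfies $|J|<\frac12b(x)$, because $b(x)>19\lambda$. The second has
modulus at most $\frac{17}{4}b(x)$, because $|g|<b\le b(x)$ on $[2,x)$. In the
third, both $u$ and $x-u$ lie in $[2,x)$, so
\begin{align*}
|h(u)h(x-u)-1|&=|g(u)+g(x-u)+g(u)g(x-u)|\\
&\le\bigl(1+b(u)\bigr)\bigl(1+b(x-u)\bigr)-1=b(x-1)\le\frac{x-2}{x-1}\,b(x),
\end{align*}
where the last step holds because $b$ is convex and $b(1)=0$. The range of
integration has length $x-4$, and
$(x-4)\frac{x-2}{x-1}=x-5+\frac{3}{x-1}<x-\frac{19}{4}$. Adding the three bounds
gives
\[
x|g(x)|<\left(\frac12+\frac{17}{4}+x-\frac{19}{4}\right)b(x)=xb(x),
\]
which contradicts the choice of $x$.
\end{proof}

\begin{remark}
The function $\re^{\lambda x}$ solves~\eqref{eq:convolution} exactly, so as a
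majorant it would leave no room for error. Shifting $x$ to $x-1$ gains a factor
$\re^{-\lambda}$ whenever both pieces are longer than~$2$, and this gain pays for the
cuts that fall near an endpoint.
\end{remark}

\section{Proofs of the theorems}
\label{sec:proofs}

We use the Gaussian case of Esseen's smoothing
inequality~\cite[\S XVI.3, Lemma~2]{feller}: if $X$ is a random variable with mean
zero, then for all $v>0$ and $\delta>0$,
\begin{equation}
\label{eq:esseen}
\sup_{z\in\R}\left|\Pr(X\le z)-\Phi\left(\frac{z}{\sqrt v}\right)\right|
\le\frac1\pi\int_{-\delta}^{\delta}
\frac{|\Exp\re^{i\theta X}-\re^{-v\theta^2/2}|}{|\theta|}\ud\theta
+\frac{24}{\pi\delta\sqrt{2\pi v}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Fix $\theta$ with $0<|\theta|\le\frac14$, and set
$h(x):=\re^{sx\theta^2/2}\Exp\re^{i\theta Z_x}$. Conditioning on $U$
in~\eqref{eq:recursion} shows that $x\mapsto\Exp\re^{i\theta Z_x}$
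solves~\eqref{eq:convolution}. So does $h$, since the exponent $sx\theta^2/2$ is
linear in~$x$. On $(0,2]$ we have $|h|\le\re^{s/16}<\frac{17}{16}$.

By Lemma~\ref{lem:moments} and Taylor's theorem, both $\Exp\re^{i\theta Z_x}$ and
$\re^{-sx\theta^2/2}$ are within $C|\theta|^3$ of $1-sx\theta^2/2$ for
$x\in[2,20]$. As $\re^{sx\theta^2/2}\le2$ there, we get $|h-1|\le A|\theta|^3$ on
$[2,20]$ for an absolute constant $A>0$. Lemma~\ref{lem:comparison}, with
$\lambda=A|\theta|^3$, now gives
\[
|h(x)-1|\le\re^{A|\theta|^3x}-1\le A|\theta|^3x\,\re^{A|\theta|^3x},
\text{ for all }x\ge2.
\]
Hence, with $\delta:=\min\{\frac14,\frac{s}{4A}\}$,
\[
\bigl|\Exp\re^{i\theta Z_x}-\re^{-sx\theta^2/2}\bigr|
\le A|\theta|^3x\,\re^{-sx\theta^2/4},
\text{ for all }|\theta|\le\delta\text{ and }x\ge2.
\]
Applying~\eqref{eq:esseen} with $X=Z_x$ and $v=sx$, we obtain, for $x\ge2$,
\[
\sup_{z\in\R}\left|\Pr(Z_x\le z)-\Phi\left(\frac{z}{\sqrt{sx}}\right)\right|
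\le\frac{Ax}{\pi}\int_{\R}\theta^2\re^{-sx\theta^2/4}\ud\theta+\frac{C}{\sqrt x}
\le\frac{C}{\sqrt x}.
\]
With $x=1/t$, the event in Theorem~\ref{thm:N} is $\{Z_x\le y\sqrt{sx}+1\}$. Since
$|\Phi(y+(sx)^{-1/2})-\Phi(y)|\le(sx)^{-1/2}$, the theorem follows for
$t\le\frac12$. For $t>\frac12$ it holds trivially once $C\ge\sqrt2$.
\end{proof}

It remains to pass from $N_t$ to $M_n$, which we do as in~\cite[\S6]{dw}.

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Denote the probability in the statement by $F_n(y)$, and let $a_n:=\sqrt n/\sigma$.
Suppose first that $|y|\le a_n$. Put $\eps:=y/(2a_n)\in[-\frac12,\frac12]$ and
$t:=2(1+\eps)/n\in[\frac1n,\frac3n]$. Then, using~\eqref{eq:inversion},
\[
F_n(y)=\Pr(M_n\le t)=\Pr(N_t\le n),\quad\text{and}\quad
y':=\sqrt{\frac{2t}{\sigma^2}}\left(n-\frac2t\right)=\frac{y}{\sqrt{1+\eps}} .
\]
Theorem~\ref{thm:N} thus gives $|F_n(y)-\Phi(y')|\le C/\sqrt n$. Moreover
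$|y'-y|\le|\eps y|$, and between $y$ and $y'$ the standard normal density is at most
$\re^{-y^2/3}$, so
\[
|\Phi(y')-\Phi(y)|\le\frac{y^2\re^{-y^2/3}}{2a_n}\le\frac{C}{\sqrt n}.
\]
This proves the required bound for $|y|\le a_n$.

For $y<-a_n$, monotonicity and the bound at $-a_n$ show that $F_n(y)$ and $\Phi(y)$
both lie between $0$ and $\Phi(-a_n)+C/\sqrt n$. The same holds for $1-F_n(y)$ and
$1-\Phi(y)$ when $y>a_n$. Since $\Phi(-a_n)\le1/a_n=\sigma/\sqrt n$ by Markov's
inequality, the proof is complete.
\end{proof}

\end{document}
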